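\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}

\title[Critical metrics on all closed three--manifolds]{Critical metrics of the $L^{p}$--norm of the scalar curvature\\ on all closed three--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all but countably many $p\in(1,11/8)$, every closed three--manifold carries infinitely many critical metrics of the normalized $L^{p}$--norm of the scalar curvature. Their scalar curvature is negative and nonconstant. We also prove that every closed three--manifold carries infinitely many metrics of nonconstant scalar curvature which are critical for the $L^{2}$--norm when both the volume and the total scalar curvature are fixed.
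\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 53C25, 58E11}

\section{Introduction}

Let $M^{3}$ be a closed connected three--manifold, not necessarily orientable. For $p>1$ we study the scale--invariant functional
$$
\mathcal{S}^{p}_{v}(g)\,=\,\frac{\int_{M}|R|^{p}\,dV_{g}}{\big(\int_{M}dV_{g}\big)^{(3-2p)/3}}\,,
$$
where $R$ is the scalar curvature of $g$. Its critical points are those of $\int_M F(R)\,dV_g$, with $F(R)=|R|^{p}$, under volume preserving variations. If we put $u=F'(R)$, the Euler--Lagrange equation says that the divergence free tensor $u\,Ric-\nabla^{2}u+(\Delta u-\frac12F(R))\,g$ is a constant multiple of $g$ (see~\cite{besse,yagi}). It is therefore equivalent to its trace--free part
\begin{equation}\label{EL}
u\,Ric-\nabla^{2}u\,=\,\tfrac13\,(uR-\Delta u)\,g\,.
\end{equation}

Scalar flat metrics and Einstein metrics are critical for $\mathcal{S}^{p}_{v}$, and we call them {\em trivial}. They exist only on special three--manifolds. For instance, $T^{3}\# T^{3}$ carries neither kind~\cite{GL}. The basic question about these functionals is thus whether they have any other critical points, and on which manifolds.

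For $p=2$ this question is recorded by Catino~\cite{catino}, and most of the work on it concerns rigidity. Compact critical metrics with $R\geq0$ are trivial, by Anderson~\cite{and97} in dimension three and by Catino~\cite{catino} in every dimension. Triviality without a sign assumption is claimed in the preprint~\cite{simanca}. The complete critical metrics of the unnormalized functional were studied in~\cite{catino,CMM1,CMM2,zhang,CMM3}. In particular, Catino, Mastrolia and Monticelli~\cite{CMM3} proved that they are scalar flat in dimension three, and found nontrivial noncompact examples in higher dimensions.

Part of this rigidity holds for other exponents. The argument of~\cite{and97,catino} turns~\eqref{EL} into $\int u\,|Ric-\frac13Rg|^{2}=-\frac16\int\langle\nabla u,\nabla R\rangle$, so critical metrics with $R>0$ are trivial for every $p$. If $R<0$, the trace of the Euler--Lagrange equation is
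$$
\Delta|R|^{p-1}\,=\,\tfrac{2p-3}{4p}\,\big(|R|^{p}-\overline{|R|^{p}}\big)\,,
$$
where the bar denotes the average. By the maximum principle, the metric is then trivial if $p\geq3/2$. Our main result shows that for smaller exponents nontrivial critical metrics exist, with no topological restriction at all.

\begin{teo}\label{main}
There is a countable set $\mathcal{C}$ such that, for every $p\in(1,11/8)\setminus\mathcal{C}$, every closed three--manifold carries infinitely many pairwise nonhomothetic smooth critical metrics of $\mathcal{S}^{p}_{v}$ with negative, nonconstant scalar curvature.
\end{teo}

For a given manifold the excluded exponents form a discrete subset of $(1,11/8)$. The construction applies to the $L^{2}$--norm if the total scalar curvature is fixed together with the volume. These are the two quantities which are automatically fixed in Calabi's problem on a K\"ahler class.

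\begin{teo}\label{mainL2}
Every closed three--manifold carries infinitely many pairwise nonhomothetic smooth metrics with nonconstant scalar curvature which are critical for $\int_{M}R^{2}\,dV_{g}$ among the metrics with the same volume and the same total scalar curvature.
\end{teo}

We do not settle the existence of nontrivial critical metrics of $\mathcal{S}^{2}_{v}$ itself, where only the volume is fixed. We also do not know whether Theorem~\ref{main} holds for all $p\in(1,3/2)$.

Both theorems come from an existence result for the system
\begin{equation}\label{sys}
Ric\,=\,2\,df\otimes df-W(f)\,g\,,\qquad \Delta f\,=\,-\tfrac14\,W_{f}(f)\,,
\end{equation}
where $W$ is a positive function and $W_{f}$ is its derivative. Equation~\eqref{EL} is reduced to~\eqref{sys} by a conformal change familiar in relativity~\cite{BC}. In Section~\ref{s-ode} we define a class of {\em admissible} potentials. They satisfy $W(0)=2$ and $W_{f}(0)=0$, so hyperbolic metrics solve~\eqref{sys} with $f=0$. They also satisfy $\mu:=\frac14W_{ff}(0)>1$.

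\begin{teo}\label{glue}
Every closed three--manifold $M$ contains a knot whose complement $N$ has a complete hyperbolic metric $g_{N}$ of finite volume with the following property. If $W$ is admissible and $\mu$ is not an $L^{2}$--eigenvalue of $-\Delta$ on $N$, then there are smooth solutions $(g_{i},f_{i})$ of~\eqref{sys} on $M$ such that $\min f_{i}\to-\infty$ and $(M,g_{i},f_{i})\to(N,g_{N},0)$ in the pointed smooth topology.
\end{teo}

The proof follows the scheme of the Dehn filling construction of Einstein metrics by Anderson~\cite{and06} and Bamler~\cite{bamler}. That construction, like Thurston's, needs the filled curve to be long, so it cannot produce arbitrary manifolds. The new point is that, by letting $f$ be very negative on the core of the solid torus, one can fill along an arbitrarily short curve, and in particular along the meridian of a knot. Near the core the solution is modelled on the ten--dimensional Riemannian Schwarzschild metric. One scalar obstruction remains. The inequality $\mu>1$, which is the failure of the Breitenlohner--Freedman bound~\cite{BF} and corresponds to $p<11/8$, makes $f$ oscillate along the cusp. The obstruction then changes sign infinitely often. A spiral is used in a similar way in B\"ohm's construction of Einstein metrics~\cite{bohm}.

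\section{Rotationally symmetric solutions}\label{s-ode}

We assume throughout that
\begin{itemize}
\item[(W1)] $W(f)=e^{-3f}Q(e^{\gamma f})$, where $\gamma>0$ and $Q$ is a polynomial which is positive on $[0,\infty)$;
\item[(W2)] $W(0)=2$, $W_{f}(0)=0$ and $\mu=\frac14W_{ff}(0)>1$.
\end{itemize}
System~\eqref{sys} is invariant under the {\em rescalings} $(g,f,W)\mapsto(cg,\,f-c',\,c^{-1}W(\cdot+c'))$. They preserve the metric $\bar g=\frac12W(f)\,g$.

Let $g=dt^{2}+a(t)^{2}d\theta^{2}+b(t)^{2}dz^{2}$ and $f=f(t)$. Put $V=ab$, $H=V'/V$ and $\kappa=a'b-ab'$. The Ricci curvatures in the directions $\theta$ and $z$ are $-(a'b)'/V$ and $-(ab')'/V$. One finds that~\eqref{sys} holds if and only if $\kappa$ is constant and
\begin{equation}\label{ode}
V''=2WV\,,\qquad (Vf')'=-\tfrac14W_{f}V\,,\qquad H^{2}=4f'^{2}+2W+\kappa^{2}V^{-2}\,.
\end{equation}
The last equation is preserved by the first two. We only consider solutions with $H>0$. We denote by a dot the derivative with respect to $\tau=\log V$, and we set
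$$
x=\frac{2f'}{H}\,,\qquad y=\frac{\kappa}{V'}\,,\qquad \zeta=e^{\gamma f}\,,\qquad \Omega=1-x^{2}-y^{2}=\frac{2W}{H^{2}}\,,\qquad \ell=-\frac{W_{f}}{4W}\,.
$$
By (W1), $\ell$ is a smooth function of $\zeta\in[0,\infty)$, equal to $3/4$ at $\zeta=0$. Then~\eqref{ode} becomes
\begin{equation}\label{dyn}
\dot x=\Omega\,(\ell-x)\,,\qquad \dot y=-\Omega\,y\,,\qquad \dot\zeta=\tfrac{\gamma}{2}\,x\,\zeta\,.
\end{equation}
Let $\sigma$ be the radial arclength of $\bar g$, and let $\bar a=(W/2)^{1/2}a$ and $\bar b=(W/2)^{1/2}b$. Then
\begin{equation}\label{aux}
\dot\sigma=\tfrac12\sqrt{\Omega}\,,\qquad \tfrac{d}{d\tau}\log\bar a=\tfrac{1+y}{2}-\ell x\,,\qquad \tfrac{d}{d\tau}\log\tfrac{a}{b}=y\,,\qquad (1/H)'=1-\Omega\,.
\end{equation}
We will need four model solutions.

\smallskip

{\em The cusp} is the equilibrium $O_{h}=(0,0,1)$, that is, $a=b=e^{t}$ and $f=0$. It is a sink of~\eqref{dyn}. The eigenvalues are $-1$ in the direction $y$, and $\frac12(-1\pm i\sqrt{\mu-1})$ in the plane $y=0$.

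{\em The cone} is the equilibrium $O_{c}=(3/4,0,0)$. Orbits in the plane $\zeta=0$ describe solutions whose potential is a constant multiple of $e^{-3f}$, and $O_{c}$ corresponds to $a=b=t^{8/9}$, $f=\frac23\log t$. It is a saddle, with eigenvalues $-7/16$, $-7/16$ and $3\gamma/8$.

{\em The transition} is the solution with $a=b$ given by the unique unstable orbit $\Gamma\subset\{y=0,\ \zeta>0\}$ of $O_{c}$. We call $W$ {\em admissible} if it satisfies (W1), (W2) and
\begin{itemize}
\item[(W3)] $\Gamma$ converges to $O_{h}$.
\end{itemize}
From now on $W$ is admissible. We fix $f_{*}$ so negative that $x>0$ along $\Gamma$ up to and including the first point where $f=f_{*}$.

{\em The core} is a solution for $W=56\,e^{-3f}$. For this potential, the warped product formulas show that~\eqref{sys} holds for an arbitrary pair $(g,f)$ if and only if
\begin{equation}\label{lift}
G\,=\,e^{-8f/3}g+e^{f/3}g_{S^{8}}
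\end{equation}
is Ricci flat. More precisely, the components of $Ric_G$ are linear combinations of the two equations. Taking for $G$ the product of the Riemannian Schwarzschild metric with a line, we get
$$
g=r^{16}\big(U^{-1}dr^{2}+\tfrac{4}{49}U\,d\theta^{2}+\tfrac{4}{49}\,dz^{2}\big)\,,\qquad f=6\log r\,,\qquad U=1-r^{-7}\,,\qquad r\geq1\,.
$$
This is smooth at $r=1$ when $\theta$ has period $2\pi$. Its orbit runs from $(0,1,0)$ to $O_{c}$.

\smallskip

By~\eqref{aux}, the end of the transition which tends to $O_c$ is at finite distance, and we place it at $t=0$. As $t\to0$ on the transition, and as $t\to\infty$ on the core, we have
\begin{equation}\label{asym}
tH\to\tfrac{16}{9}\,,\qquad t\,\tfrac{a'}{a}\to\tfrac89\,,\qquad t\,\tfrac{b'}{b}\to\tfrac89\,,\qquad t^{2}W\to\tfrac{56}{81}\,,\qquad t\sigma'\to\tfrac{\sqrt{28}}{9}<1\,.
\end{equation}

Now fix $l>0$ and a torus
\begin{equation}\label{torus}
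T\,=\,\RR^{2}_{\theta,z}\big/\big(2\pi(1,0)\ZZ+2\pi(m',m)\ZZ\big)\,,\qquad m>0\,.
\end{equation}
For large $s$ we solve~\eqref{ode} with $V(0)=0$, $V'(0)=\kappa>0$, $f(0)=-s$ and $f'(0)=0$. This is a standard regular singular problem. It has a unique smooth solution, which depends continuously on the data, with $V$ odd and $f$ even. The solution exists for all $t$, since $H$ is positive and decreasing and $|f'|\leq H/2$. We define $a$ by $a'/a=(V'+\kappa)/(2V)$ and $a'(0)=1$, and we put $b=V/a$. This gives a smooth solution of~\eqref{sys} on the solid torus obtained from $[0,\infty)\times T$ by collapsing the $\theta$--circles at $t=0$.

The functions $a$ and $f$ do not depend on $\kappa$, while $b$ is proportional to $\kappa$. Both $a$ and $b$ increase, and $a\to\infty$. We determine $t_{2}$ and $\kappa$ by
$$
a(t_{2})=b(t_{2})=l\,.
$$
Let $t_{1}$ be the first time at which $f=f_{*}$. We normalize $\sigma(0)=0$ and put
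$$
\sigma_{1}=\sigma(t_{1})\,,\qquad L=\sigma(t_{2})\,,\qquad \eps=|(f,f')(t_{2})|\,.
$$
Below, $c$ and $C$ are positive constants independent of $s$.

\begin{lemma}\label{l-ode}
As $s\to\infty$, we have $\sigma_{1}\to\infty$ and $L-\sigma_{1}\to\infty$, and the following hold.
\begin{itemize}
\item[(i)] Rescale the solutions at any sequence of base points. A subsequence converges smoothly to a rescaling of the core if $\sigma$ is bounded at the base points, of the transition if $\sigma-\sigma_{1}$ is bounded, and of the cone or the cusp if $\sigma$ and $|\sigma-\sigma_{1}|$ diverge. Except in the first case, we pass here to the universal cover of $T$ and dilate the coordinates $\theta,z$.
\item[(ii)] $\bar a+\bar b\leq C\big(e^{-c\sigma}+e^{-c(L-\sigma)}\big)$ for $0\leq\sigma\leq L$.
\item[(iii)] $0<\eps\leq Ce^{-cL}$ and $y(t_{2})=o(\eps)$.
\item[(iv)] The unit vector $\nu(s)=\eps^{-1}(f,f')(t_{2})$ takes every value for arbitrarily large $s$.
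\end{itemize}
\end{lemma}

\begin{proof}
The rescaled potentials $56\,W(\cdot-s)/W(-s)$ converge to $56\,e^{-3f}$. Hence, on bounded intervals of $\sigma$, the solutions converge to the core, up to the normalization of $z$. Their orbits therefore enter any given neighborhood of the saddle $O_{c}$ at a bounded value of $\sigma$, with $\zeta>0$ tending to zero. They stay there for a time which tends to infinity, and they leave at points which converge to $\Gamma$. By (W3), after a further bounded time they enter any given neighborhood of the sink $O_{h}$ and remain in it.

In particular, for $\sigma\geq1$ the orbits lie in a fixed compact subset of $\{\Omega>0\}$. So the increments of $\sigma$ and $\tau$ are comparable, and $y\leq Ce^{-c\sigma}$. The derivative of $\log\bar a$ in~\eqref{aux} equals $-1/16$ at $O_{c}$ and $1/2$ at $O_{h}$. Thus $\bar a\leq Ce^{-c\sigma}$ for $\sigma\leq\sigma_{1}$. Since $a$ increases, it follows that $t_{2}>t_{1}$, that $L-\sigma_{1}\geq c\sigma_{1}-C$, and that $\bar a\leq Ce^{-c(L-\sigma)}$ on $[\sigma_{1},L]$. Moreover~\eqref{aux} gives $|\log(a/b)|\leq Ce^{-c\sigma}$ on $[1,L]$. In the core limit this fixes the normalization of $z$ to be the one chosen above. We have proved (i) and (ii).

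Near $O_{h}$ the vector $(x,f)$ solves a homogeneous linear system whose matrix is close to $\left(\begin{smallmatrix}-1&-\mu/2\\ 1/2&0\end{smallmatrix}\right)$. In suitable linear coordinates and in a small neighborhood of $O_{h}$, the logarithm of its norm has $\tau$--derivative in $[-\frac23,-\frac13]$, and its argument has derivative at least $c$. Also $\dot y\leq-\frac34y$ there. These estimates hold from the time $\tau(t_{1})+C$ on. At that time $(x,f)$ converges, as $s\to\infty$, to a nonzero vector given by a point of $\Gamma$. Since $\tau(t_{2})-\tau(t_{1})\geq cL-C$ and everything is continuous in $s$, we obtain (iii) and (iv).
\end{proof}

\section{The linearized equation}

We use the Bianchi gauge, as in~\cite{biquard}, with an extra term for the function $f$. Let $\beta(h)=-\operatorname{div}h+\frac12\,d\operatorname{tr}h$. For a pair $w=(g,f)$, a variation $v=(h,\psi)$ and a vector field $X$, we define
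\begin{gather*}
\cE(w)=\big(2Ric-4\,df\otimes df+2Wg\,,\ -\Delta f-\tfrac14W_{f}\big)\,,\\
\cK_{w}X=(\cL_{X}g\,,\ X(f))\,,\qquad \cB_{w}v=\big(\beta(h)+4\psi\,df\big)^{\sharp}\,.
\end{gather*}
For every $w$, the Bianchi and Ricci identities give
\begin{equation}\label{bianchi}
\cB_{w}\cE(w)=0\,,\qquad \cB_{w}\cK_{w}X=\nabla^{*}\nabla X-Ric(X)+4X(f)\nabla f\,.
\end{equation}
The operator
$$
P\,=\,\tfrac{2}{W}\,\big(D\cE+\cK\cB\big)
$$
has principal part $\frac2W\nabla^{*}\nabla$ and commutes with rescalings. We write $|v|=|h|_{g}+|\psi|$.

If $w$ solves~\eqref{sys}, then $D\cE\circ\cK=0$ and $\cB\circ D\cE=0$. So $Pv=0$ implies that $X=\cB v$ solves $\cB\cK X=0$. Moreover $\cB\cK X=\nabla^{*}\nabla X+WX+2X(f)\nabla f$, and Kato's inequality shows that
\begin{equation}\label{kato}
\cB\cK X=0\quad\Longrightarrow\quad \Delta|X|\geq W|X|\ \text{ wherever }X\neq0\,.
\end{equation}

By a {\em normalized chart} at a point $o$ we mean the following. We rescale so that $W(f(o))=2$, and we pull back by the exponential map to a ball of fixed small radius. In these charts the four models and the solutions of Lemma~\ref{l-ode} are uniformly bounded with all derivatives. So interior elliptic estimates hold with uniform constants. We say that $v$ is {\em invariant} if it does not depend on $\theta$ and $z$. In this section $0<\delta<1/5$.

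\begin{lemma}\label{l-trans}
On the transition, the invariant solutions of $Pv=0$ with $|v|\leq Ce^{-\delta\sigma}$ form a space of dimension at most one.
\end{lemma}

\begin{proof}
The field $X=\cB v$ satisfies $|X|\leq C\sqrt{W}e^{-\delta\sigma}$. So it tends to zero as $t\to\infty$, and it is $O(t^{-1-\delta})$ as $t\to0$. Since $\frac65(\frac{11}{5}-\frac{16}{9})<\frac{56}{81}$, we see from~\eqref{asym} that $\Delta t^{-6/5}<Wt^{-6/5}$ on some interval $(0,t_{0}]$. By~\eqref{kato}, on this interval $|X|\leq|X|(t_{0})+\eta\,t^{-6/5}$ for every $\eta>0$. Hence $|X|$ attains its maximum, and~\eqref{kato} gives $X=0$. Thus $\cB v=0$ and $D\cE\,v=0$.

The tangential components of $\cB v=0$ say that $Vh_{t\theta}$ and $Vh_{tz}$ are constant. A nonzero constant would give $|h|\geq cV^{-3/2}$, which violates the growth bound as $t\to0$. Next, let $S$ be the trace--free part of the restriction of $h$ to the level sets of $t$, written in an orthonormal frame. The corresponding part of $D\cE\,v=0$ is $(VS')'=0$. A primitive of $1/V$ has size $t^{-7/9+o(1)}$ as $t\to0$, so $S$ is constant. It decays as $t\to\infty$, so $S=0$.

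We can now choose $\xi(t)$, with $|\xi|\leq CH^{-1}e^{-\delta\sigma}$, so that the metric part of $v-\cK(\xi\partial_{t})$ is a multiple of $dt^{2}$. This difference obeys the same bounds as $v$. It is a linearized solution within the family of metrics $H^{-2}d\tau^{2}+e^{\tau}(d\theta^{2}+dz^{2})$. Since $H^{2}=2W/(1-x^{2})$, it is determined by the corresponding variation $J$ of $(x,f)$, and $J$ solves the linearization along $\Gamma$ of
$$
\dot x=(1-x^{2})(\ell-x)\,,\qquad \dot f=x/2\,.
$$
The trace of this linear system tends to $-7/16$ as $\tau\to-\infty$. So the Wronskian of $J$ and the bounded solution $(\dot x,\dot f)$ either vanishes or grows like $e^{(7/16+o(1))|\tau|}$. The growth bound excludes the second case, and therefore $J=c_{0}(\dot x,\dot f)$ for some $c_{0}\in\RR$.

If $c_{0}=0$, then $v=\cK(\xi\partial_{t})$ and $\cB\cK(\xi\partial_{t})=0$. Since $\xi$ tends to zero at both ends, \eqref{kato} gives $v=0$. So the linear map $v\mapsto c_{0}$ is injective.
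\end{proof}

The core does not collapse, so there we must also consider solutions which are not invariant. These can exist for special values of the number $m$ in~\eqref{torus}. They arise from the negative mode of the Schwarzschild metric~\cite{GPY}, as in the Gregory--Laflamme instability~\cite{GrL}.

\begin{lemma}\label{l-core}
There is a universal finite set $\mathcal{G}\subset(0,\infty)$ with the following property. If
\begin{equation}\label{nonres}
km\notin\ZZ\qquad\text{for all }k\in\mathcal{G}\,,
\end{equation}
then on the core with cross section $T$ every solution of $Pv=0$ with $|v|\leq Ce^{-\delta\sigma}$ vanishes.
\end{lemma}

\begin{proof}
The field $\cB v$ tends to zero at infinity. By~\eqref{kato} we get $\cB v=0$, and so $D\cE\,v=0$. Decomposing under the action of $T$, we may assume that $v$ has frequency $(j,k)$, meaning that it transforms like $e^{i(j\theta+kz)}$. Here $j\in\ZZ$ and $jm'+km\in\ZZ$.

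\smallskip

{\em Step 1: $j=k=0$.} As before, $Vh_{t\theta}$ and $Vh_{tz}$ are constant, and they vanish at $t=0$. The equation $D\cE\,v=0$ has the solution $(3g,1)$, which comes from scaling. It also has the solutions $(b^{2}dz^{2},0)$ and $(a^{2}d\theta\,dz,0)$, which come from linear changes of coordinates. Write
$$
v\,=\,c_{0}(3g,1)+\cK(\xi\partial_{t})+(c_{1}b^{2}dz^{2}+c_{2}\,a^{2}d\theta\,dz,\,0)+(\hat h,\hat\psi)\,.
$$
We choose $c_{0}$ so that $\hat\psi(0)=0$, then $\xi$ with $\xi(0)=0$ so that $\hat h_{tt}=0$, and then $c_{1},c_{2}$ so that $\hat h_{zz}$ and $\hat h_{\theta z}/a^{2}$ vanish at $t=0$. By smoothness, $\hat h_{\theta\theta}/a^{2}$ also vanishes at $t=0$.

The variations of $V$ and $f$ given by $(\hat h,\hat\psi)$ solve the linearization of the first two equations in~\eqref{ode} with zero initial data, so they vanish. The remaining tangential equations are
$$
\Big(V\big(\hat h_{\theta\theta}/a^{2}-\hat h_{zz}/b^{2}\big)'\Big)'=0\,,\qquad \Big(a^{3}b^{-1}\big(\hat h_{\theta z}/a^{2}\big)'\Big)'=0\,.
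$$
Their solutions which are bounded at $t=0$ are constant. Hence $(\hat h,\hat\psi)=0$.

Now let $t\to\infty$. Since $h_{tt}=3c_{0}+2\xi'\to0$, we have $\xi/t\to-\frac32c_{0}$. By~\eqref{asym},
$$
h_{\theta\theta}/a^{2}\,=\,3c_{0}+2\xi a'/a\,\longrightarrow\,c_{0}/3\,.
$$
So $c_{0}=0$ and $\xi=o(t)$. The decay of $h$ then gives $c_{1}=c_{2}=0$. Thus $\cB\cK(\xi\partial_{t})=0$. Since $(a'/a)^{2}+(b'/b)^{2}+W+2f'^{2}=H^{2}$, this equation reads
$$
\xi''+H\xi'-H^{2}\xi=0\,.
$$
By~\eqref{aux} we have $tH\geq1$, so the function $t$ is a supersolution. The maximum principle gives $|\xi|\leq\eta t$ for every $\eta>0$, and $v=0$.

\smallskip

{\em Step 2: reduction for $(j,k)\neq(0,0)$.} For every $n$, a tensor of nonzero frequency is a constant multiple of its $n$--th Lie derivative along $\partial_{\theta}$ or along $\partial_{z}$. In normalized charts these two fields are $O(1/r)$ with all derivatives. By interior estimates, a solution of $Pv=0$ or of $\cB\cK X=0$ with nonzero frequency and polynomial growth therefore decays faster than every power of $r$, with all derivatives.

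Let $\tilde h$ be the variation of the metric $G$ in~\eqref{lift} induced by $v$. It is $SO(9)$--invariant, it decays rapidly, and it solves the linearized Ricci flat equation. In the rest of the proof, norms, integrals and covariant derivatives refer to $G$, which has bounded geometry.

A vector field $Y$ of frequency $(j,k)$ satisfies $|\nabla Y|\geq c|Y|$ outside a compact set, because $\partial_{\theta}$ and $\partial_{z}$ are bounded and asymptotically parallel. So $\nabla^{*}\nabla$ is invertible on the $SO(9)$--invariant $L^{2}$ vector fields of this frequency. Let $\nabla^{*}\nabla Y=\beta(\tilde h)$ and $h_{0}=\tilde h-\cL_{Y}G$. Then $Y$ and $h_{0}$ lie in all Sobolev spaces $H^{n}$, we have $\beta(h_{0})=0$, and
\begin{equation}\label{lich}
\nabla^{*}\nabla h_{0}-2\mathring{R}h_{0}=0\,,
\end{equation}
where $\mathring{R}$ is the action of the curvature on symmetric tensors~\cite{besse}. It suffices to show that $h_{0}=0$. Indeed, $Y$ descends to a field of polynomial growth on the core. If $h_0=0$, then $v=\cK Y$ and $\cB\cK Y=0$. So $Y$ decays rapidly, and it vanishes by~\eqref{kato}.

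\smallskip

{\em Step 3: $j\neq0$.} Write $G=G_{B}+G_{F}+\frac{4}{49}dz^{2}$, where $B$ is the $(r,\theta)$--plane and $G_{F}=r^{2}g_{S^{8}}$. The sectional curvature of $G_B+G_F$ is $28r^{-9}$ on $B$, it is $-\frac72r^{-9}$ on mixed planes, and it is $r^{-9}$ on planes tangent to the sphere. Hence, on $SO(9)$--invariant symmetric tensors, $\mathring{R}$ has the eigenvalue $35r^{-9}$ on $A=G_{B}-\frac14G_{F}$, the eigenvalue $-28r^{-9}$ on the trace--free tensors of $B$, and it vanishes on their orthogonal complement.

Put $\phi=\langle h_{0},A\rangle/|A|$. Since $A$ is parallel in the directions $r,\theta,z$, we have $|\nabla\phi|\leq|\nabla h_{0}|$. From~\eqref{lich} we get
\begin{equation}\label{70}
\int|\nabla\phi|^{2}\,\leq\,\int|\nabla h_{0}|^{2}\,\leq\,70\int r^{-9}|\phi|^{2}\,.
\end{equation}
On the other hand, $|\nabla\phi|^{2}\geq U|\partial_{r}\phi|^{2}+\frac{49}{4U}|\phi|^{2}$, since $|j|\geq1$. On functions of $r$ we have $\Delta=r^{-8}\partial_{r}(r^{8}U\partial_{r})$, and $\phi_{0}=U^{1/2}r^{-7}$ satisfies
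$$
-\Delta\phi_{0}+\frac{49}{4U}\,\phi_{0}\,=\,\Big(\frac{49\,(1-r^{-16})}{4U}+98\,r^{-9}\Big)\phi_{0}\,.
$$
Since $\phi_{0}>0$ outside the set $\{r=1\}$, which has codimension two, it follows that $\int|\nabla\phi|^{2}\geq98\int r^{-9}|\phi|^{2}$. Comparing with~\eqref{70}, we get $\phi=0$ and $\nabla h_{0}=0$. So $h_{0}=0$.

\smallskip

{\em Step 4: $j=0$ and $k\neq0$.} By~\eqref{lich}, if $h_{0}\neq0$ then $-\frac{49}{4}k^{2}$ is an eigenvalue of $\nabla^{*}\nabla-2\mathring{R}$, acting on tensors which are independent of $z$ and square integrable on the Schwarzschild factor. We have $-\Delta r^{-7/2}\geq\frac{49}{4}r^{-2}\,r^{-7/2}$, which gives the Hardy inequality $\int|\nabla h|^{2}\geq\frac{49}{4}\int r^{-2}|h|^{2}$ on that factor. Since the curvature is $O(r^{-9})$, the form $\int\langle\mathring{R}h,h\rangle$ is compact with respect to $\int|\nabla h|^{2}$. So there are only finitely many negative eigenvalues.

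Let $\mathcal{G}$ be the set of $k>0$ such that $-\frac{49}{4}k^{2}$ is one of them. In the present case $km\in\ZZ$, so $|k|\notin\mathcal{G}$ by~\eqref{nonres}. Hence $h_{0}=0$.
\end{proof}

\section{Proof of Theorem~\ref{glue}}

By Proposition~\ref{p-knot} in the appendix, $M$ contains a knot whose complement $(N,g_{N})$ is hyperbolic and has a cusp
$$
(-\infty,1]\times T\,,\qquad g_{N}=d\rho^{2}+l^{2}e^{2\rho}(d\theta^{2}+dz^{2})\,,
$$
where $T$ is as in~\eqref{torus}, the $\theta$--circles are meridians, and~\eqref{nonres} holds. This knot does not depend on $W$.

Since $\mu>1$, there is a real function $E$ on $N$ such that $\Delta E+\mu E=0$ and $E-E_{0}(\rho)$ tends to zero in the cusp, together with its gradient. Here $E_{0}$ is a nonzero solution of
\begin{equation}\label{osc}
E_{0}''+2E_{0}'+\mu E_{0}=0\,,
\end{equation}
so $E_{0}$ and $E_{0}'$ are $O(e^{-\rho})$. Indeed, one can take the real or imaginary part of the Eisenstein series at $1+i\sqrt{\mu-1}$, see~\cite[Chapter 6]{EGM}. If $N$ is not orientable, one adds the Eisenstein series of the two cusps of its orientation cover. We fix a smooth function $e_{0}$, compactly supported outside the cusp, with $\int_{N}e_{0}E=1$. We put $e=(0,e_{0})$.

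\smallskip

{\em The approximate solutions.} We attach the solid torus of Lemma~\ref{l-ode} to $N\setminus\{\rho<0\}$ by setting $\rho=t-t_{2}$. The resulting manifold is $M$. Let $\chi(\rho)$ be a cut--off function equal to $1$ for $\rho\leq0$ and to $0$ near $\rho=1$. Let $w_{s}=(g_{s},f_{s})$ be $\chi$ times the rotationally symmetric solution plus $(1-\chi)$ times $(g_{N},0)$.

On each bounded interval of $\rho$, the symmetric solution has $(f,f')=O(\eps)$ and $y=o(\eps)$, by Lemma~\ref{l-ode}(iii). Hence $a'/a$ and $b'/b$ are $1+o(\eps)$. So on compact subsets of $N$ we have, with all derivatives,
\begin{equation}\label{approx}
g_{s}=g_{N}+o(\eps)\,,\qquad f_{s}=\eps\,\chi\,\Psi_{\nu(s)}+o(\eps)\,,
\end{equation}
where $\Psi_{\nu}(\rho)$ is the solution of~\eqref{osc} with initial data $\nu$ at $\rho=0$. In particular $\cE(w_{s})$, which is supported in $\{0\leq\rho\leq1\}$, is $O(\eps)$.

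On the cone and on the cusp, the equation $Pv=0$ for invariant $v$, written in an orthonormal frame, is a system of ordinary differential equations in $\sigma$ with constant coefficients. We fix $\delta\in(0,1/5)$ such that $-\delta$ is not the real part of a characteristic root of either system. By Lemma~\ref{l-ode}(iii), we can also take $\delta$ so small that
\begin{equation}\label{small}
\eps\,e^{\delta L}\to0\qquad\text{as }s\to\infty\,.
\end{equation}
Let $d=L-\sigma$ on the solid torus $\{\rho\leq0\}$, and let $d=0$ elsewhere. Fix $\alpha\in(0,1)$. We define $\|v\|_{n}$ as the supremum over $o\in M$ of $e^{-\delta d(o)}$ times the $C^{n,\alpha}$ norm of $v$ in the normalized chart of $w_s$ at $o$.

Consider the components of $v$ in the orthonormal frame $\partial_{t},\,a^{-1}\partial_{\theta},\,b^{-1}\partial_{z}$, including $\psi$, and their first derivatives in $\sigma$. By uniqueness for ordinary differential equations, one of these quantities, evaluated on the first level set where $f=f_{*}$, is injective on the space in Lemma~\ref{l-trans}. Let $\Lambda_{s}v$ be the same quantity for a variation $v$ on $M$, evaluated at the point $(t,\theta,z)=(t_{1},0,0)$. Let $P_{s}$ be the operator $P$ at $w_{s}$.

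\begin{prop}\label{p-inv}
For large $s$, the map $(v,\lambda)\mapsto P_{s}v-\lambda e$ is an isomorphism from $\{v\in C^{2,\alpha}:\Lambda_{s}v=0\}\times\RR$ onto $C^{0,\alpha}$, and
$$
\|v\|_{2}+|\lambda|\,\leq\,C\,\|P_{s}v-\lambda e\|_{0}\,.
$$
\end{prop}

\begin{proof}
The map is Fredholm of index zero, so it suffices to prove the estimate. Suppose that it fails. Then there are $s_{i}\to\infty$ and $(v_{i},\lambda_{i})$ with $\Lambda_{s_{i}}v_{i}=0$, $\|v_{i}\|_{2}+|\lambda_{i}|=1$ and $\|P_{s_{i}}v_{i}-\lambda_{i}e\|_{0}\to0$. We pass to subsequences without mention.

We have $\lambda_{i}\to\lambda$, and $v_{i}\to(h,\psi)$ in $C^{2}$ on compact subsets of $N$, where
$$
\nabla^{*}\nabla h-2h+2(\operatorname{tr}h)\,g_{N}=0\,,\qquad -\Delta\psi-\mu\psi=\lambda e_{0}\,.
$$
In the cusp, $(h,\psi)$ and its first two derivatives are $O(e^{-\delta\rho})$, while the volume density is a multiple of $e^{2\rho}$. So they are in $L^{2}$. The trace of $h$ satisfies $(-\Delta+4)\operatorname{tr}h=0$, and therefore vanishes. For trace--free $h$, the Weitzenb\"ock formula gives $\int|\nabla h|^{2}\geq3\int|h|^{2}$ (see~\cite[Section 12.H]{besse}). Hence $h=0$. Next we multiply the second equation by $E$ and integrate. The boundary terms are $O(e^{(1-\delta)\rho})$ as $\rho\to-\infty$, so $\lambda=0$. Since $\mu$ is not an $L^{2}$--eigenvalue, $\psi=0$.

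By the Schauder estimates, there are now points $o_{i}$ with $|v_{i}(o_{i})|\geq c\,e^{\delta d(o_{i})}$. We have just shown that $d(o_{i})\to\infty$. The variations $\tilde v_{i}=e^{-\delta d(o_{i})}v_{i}$ are bounded on the solid torus by $Ce^{-\delta(\sigma-\sigma(o_{i}))}$. By Lemma~\ref{l-ode}(i), after rescaling at $o_{i}$ they converge in $C^2_{loc}$ to a solution $v\neq0$ of $Pv=0$ on one of the four models, with $|v|\leq Ce^{-\delta\sigma}$.

If $\sigma(o_{i})$ is bounded, the model is the core, and this contradicts Lemma~\ref{l-core}. Otherwise both $\sigma(o_{i})$ and $L-\sigma(o_{i})$ diverge. By Lemma~\ref{l-ode}(ii) the period lattices of the $\tilde v_{i}$ become dense, so $v$ is invariant. On the cone and on the cusp this contradicts the choice of $\delta$. On the transition, the condition $\Lambda_{s_{i}}v_{i}=0$ passes to the limit and gives $v=0$, again a contradiction.
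\end{proof}

{\em The nonlinear equation.} Let
$$
\Phi_{s}(v)\,=\,\tfrac{2}{W(f_{s})}\,\big(\cE(w_{s}+v)+\cK_{w_{s}+v}\,\cB_{w_{s}}v\big)\,=\,\Phi_{s}(0)+P_{s}v+\mathcal{N}_{s}(v)\,.
$$
We have $\|\Phi_{s}(0)\|_{0}\leq C\eps$. In normalized charts, $\Phi_{s}$ is a smooth function of the $2$--jet of $v$ with uniform bounds, because $W^{(n)}/W$ is bounded on $(-\infty,C]$ for every $n$. Hence, if $e^{\delta L}\|v\|_{2}$ and $e^{\delta L}\|\tilde v\|_{2}$ are small,
$$
\|\mathcal{N}_{s}(v)-\mathcal{N}_{s}(\tilde v)\|_{0}\,\leq\,Ce^{\delta L}\big(\|v\|_{2}+\|\tilde v\|_{2}\big)\,\|v-\tilde v\|_{2}\,.
$$
By Proposition~\ref{p-inv} and~\eqref{small}, the contraction principle applies in the ball of radius $c\,e^{-\delta L}$, for small $c$ and large $s$. It gives a unique $(v_{s},\lambda_{s})$ in this ball such that
\begin{equation}\label{sol}
\Phi_{s}(v_{s})=\lambda_{s}e\,,\qquad \Lambda_{s}v_{s}=0\,,\qquad\text{and we have}\qquad \|v_{s}\|_{2}+|\lambda_{s}|\leq C\eps\,.
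\end{equation}
Locally in $s$ we may identify the glued manifolds by smoothly varying diffeomorphisms. Then all the data of the contraction depend continuously on $s$, and so does $\lambda_{s}$.

\smallskip

{\em The sign of $\lambda_{s}$.} Choose a unit vector $\nu$ such that $\Psi_{\nu}$ and $E_{0}$ are linearly independent. Then $\omega=e^{2\rho}(E_{0}\Psi_{\nu}'-\Psi_{\nu}E_{0}')$ is a nonzero constant. By Lemma~\ref{l-ode}(iv), for each choice of sign there is a sequence $s\to\infty$ along which $\nu(s)=\pm\nu$.

Write $v_{s}=(h_{s},\psi_{s})$. By~\eqref{approx} and~\eqref{sol}, along a subsequence $\lambda_{s}/\eps\to\lambda_{\infty}$, and $(f_{s}+\psi_{s})/\eps\to\Psi$ in $C^{2}_{loc}(N)$. The gauge term in the scalar component of $\Phi_{s}(v_s)$ is $O(\eps^{2})$ on compact sets. Therefore
$$
-\Delta\Psi-\mu\Psi=\lambda_{\infty}e_{0}\,.
$$
In the cusp, $\Psi\mp\Psi_{\nu}$ and its gradient are $O(e^{-\delta\rho})$. Green's formula gives
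$$
\lambda_{\infty}\,=\,\lim_{\rho\to-\infty}\,l^{2}e^{2\rho}\int_{T}\big(E\,\partial_{\rho}\Psi-\Psi\,\partial_{\rho}E\big)\,d\theta\,dz\,=\,\pm\,4\pi^{2}m\,l^{2}\,\omega\,.
$$
So the continuous function $\lambda_{s}$ takes both signs for arbitrarily large $s$. Hence it vanishes along a sequence $s_{i}\to\infty$.

\smallskip

{\em Conclusion.} For $s=s_{i}$, let $w=(g_{i},f_{i})=w_{s}+v_{s}$ and $X=\cB_{w_{s}}v_{s}$. Then $\cE(w)+\cK_{w}X=0$, and $w$ is smooth by elliptic regularity. From~\eqref{bianchi} we get
$$
\nabla^{*}\nabla X-Ric(X)+4X(f_i)\nabla f_i=0\,.
$$
By~\eqref{small} and~\eqref{sol}, $v_{s}$ tends to zero in $C^{2}$ in all normalized charts, uniformly. So $Ric-2\,df_{i}\otimes df_{i}\leq-\frac12Wg_{i}$ for large $i$. Multiplying by $X$ and integrating, we find $X=0$. Thus $\cE(w)=0$. Finally, $\min f_{i}\leq-s_{i}+o(1)$, and the convergence to $(N,g_{N},0)$ follows from~\eqref{approx} and~\eqref{sol}. Theorem~\ref{glue} is proved.

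\section{Proof of Theorems~\ref{main} and~\ref{mainL2}}

Let $(g,f)$ solve~\eqref{sys}, and put $u=e^{f}$ and $\hat g=u^{-2}g$. The formulas for a conformal change give
$$
Ric=\widehat{Ric}-u^{-1}\hat\nabla^{2}u-u^{-1}(\hat\Delta u)\,\hat g+2\,df\otimes df\,,\qquad \Delta f=u^{-3}\hat\Delta u\,.
$$
Hence $u\,\widehat{Ric}-\hat\nabla^{2}u=(\hat\Delta u-u^{3}W)\,\hat g$ and $\hat\Delta u=-\frac14u^{3}W_{f}$. So $(\hat g,u)$ satisfies~\eqref{EL}, and taking the trace we find
\begin{equation}\label{scal}
\hat R\,=\,-u^{2}\,(3W+W_{f})\,.
\end{equation}
Therefore $\hat g$ is critical for $\int F(R)\,dV$ at fixed volume whenever $F'(\hat R)$ is a constant multiple of $u$.

For the solutions of Theorem~\ref{glue}, the metrics $\hat g_{i}$ converge to the noncompact manifold $(N,g_{N})$. So the scale--invariant quantity $\operatorname{diam}^{2}\cdot\max|\hat R|$ diverges, and infinitely many of the $\hat g_{i}$ are pairwise nonhomothetic. We also recall that the $L^{2}$--eigenvalues of $N$ have no finite accumulation point~\cite{EGM}.

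To check (W3), observe that along $\Gamma$
$$
f''+Hf'=-\tfrac14W_{f}\,,\qquad H^{2}=4f'^{2}+2W\,,\qquad H'=-4f'^{2}\,.
$$
So $W(f)$ and $f'$ stay bounded as $t$ increases. If $f$ also stays bounded, LaSalle's invariance principle shows that $f'\to0$ and that $f$ converges to a critical point of $W$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q=p/(p-1)$, so that $q>11/3$, and let
$$
W(f)\,=\,\tfrac{2}{q}\,e^{-3f}\big(q-3+3e^{qf}\big)\,.
$$
Then (W1) and (W2) hold, with $\mu=\frac32(q-3)>1$. The function $W$ is proper and its only critical point is $0$, so (W3) holds too. By~\eqref{scal}, $\hat R=-6u^{q-1}$. This is negative and nonconstant, and $|\hat R|^{p-1}=6^{p-1}u$. So the metrics $\hat g_{i}$ are critical for $\mathcal{S}^{p}_{v}$.

For a given $M$ we have to exclude only the discrete set of exponents for which $\mu$ is an $L^{2}$--eigenvalue of $N$. There are countably many closed three--manifolds, and we let $\mathcal{C}$ be the union of these sets.
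\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainL2}]
For $\mu>1$, let
$$
W=2u^{-3}Q(u)\,,\qquad Q(u)=\mu(1-u)^{2}+1-3u+3u^{2}\,,\qquad u=e^{f}\,.
$$
Then (W1) and (W2) hold, with this value of $\mu$. By~\eqref{scal}, $\hat R=4\mu+6-4(\mu+3)u$. So $\hat g$ is critical for $\int(R-4\mu-6)^{2}\,dV$ at fixed volume. It is then critical for $\int R^{2}\,dV$ at fixed volume and total scalar curvature. It remains to prove (W3) for all large $\mu$, since we can then choose $\mu$ not to be an eigenvalue of $N$.

The critical points of $W$ are the local minimum $u=1$ and the local maximum $u_{+}=3(\mu+1)/(\mu+3)$. Let $W_{+}$ be the value at $u_{+}$. As $\mu\to\infty$ we have $u_{+}\to3$ and $W_{+}/(2\mu)\to4/27$. It suffices to show that $\sup_{\Gamma}u<u_{+}$.

Suppose not. Since $H$ is nonincreasing, $H^{2}\geq2W_{+}$ on the initial part of $\Gamma$ where $u<u_{+}$. On this part $x>0$, because $\ell>0$ for $u<1$ and $W<W_{+}$ for $1\leq u<u_{+}$. So $Z=u^{3}H^{2}/(4\mu)$ is a function of $u\in(0,u_{+})$, and it satisfies
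\begin{equation}\label{Z}
u\,\frac{dZ}{du}=3Z-4\sqrt{Z\,(Z-Q/\mu)}\,,\qquad Z(0^{+})=\frac{16\,Q(0)}{7\mu}\,,\qquad \frac{Z}{u^{3}}\geq\frac{W_{+}}{2\mu}\,.
\end{equation}
We compare $Z$ with $Z_{1}=(1-u)^{2}+\frac{1}{20}(3-u)^{2}(3+u)$. A direct computation gives
$$
16Z_{1}\big(Z_{1}-(1-u)^{2}\big)-\Big(3Z_{1}-u\frac{dZ_{1}}{du}\Big)^{2}=\frac{(3-u)^{2}}{400}\,\big(47-2u-257u^{2}+320u^{3}+16u^{4}\big)\,.
$$
This is positive on $[0,11/4]$, since $160u^{3}+160u^{3}+25\geq257u^{2}$ by the inequality of arithmetic and geometric means. Moreover $Z_{1}(0)=\frac{47}{20}>\frac{16}{7}$, and $Q/\mu\to(1-u)^{2}$ uniformly on this interval. So, for large $\mu$, the function $Z_{1}$ is a strict supersolution of the differential equation in~\eqref{Z} which starts above $Z$. Hence $Z<Z_{1}$ on $(0,11/4]$. But
$$
\tfrac{4}{27}u^{3}-Z_{1}\,=\,(3-u)^{2}\Big(\frac{4u-3}{27}-\frac{3+u}{20}\Big)
$$
is positive at $u=11/4$. For large $\mu$ this contradicts the last inequality in~\eqref{Z}.
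\end{proof}

\section{Appendix}

Consider a torus cusp of a hyperbolic link complement. We call {\em width} the area of a flat cross section divided by the square of the length of its meridian. This is the number $m$ in~\eqref{torus}, and it is the imaginary part of the usual cusp parameter.

\begin{prop}\label{p-knot}
Every closed three--manifold $M$ contains a null--homotopic knot whose complement is hyperbolic of finite volume and whose width satisfies~\eqref{nonres}.
\end{prop}

\begin{proof}
We use the belted sums of Adams~\cite{adams}. Let $M_{0}$ be a compact three--manifold bounded by a sphere, divided by an equator into two discs $D_{\pm}$. A {\em block} in $M_{0}$ is a pair of disjoint proper arcs with the following properties. Each disc contains two of the four endpoints, and the complement of the arcs and the equator has a complete hyperbolic metric of finite volume with totally geodesic boundary. This boundary consists of two thrice--punctured spheres. The cusp cross section around each arc is a flat annulus. We define the width of the block as the sum, over the two arcs, of the height of this annulus divided by its circumference.

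We need three blocks. First, let $M_{0}$ be $M$ minus an open ball, and take two boundary parallel arcs from $D_{-}$ to $D_{+}$. By Myers' theorem~\cite[Theorem 1.1]{myers}, they are homotopic, relative to their endpoints, to arcs whose exterior is $P^{2}$--irreducible, boundary irreducible, atoroidal and anannular. The equator and the two meridians form a pants decomposition of the boundary of this exterior. By Thurston's hyperbolization theorem~\cite{thurston}, applied to the double along the two pairs of pants, these arcs form a block. Let $m_{0}$ be its width.

Next, consider the Whitehead link and the link $6^{2}_{3}$ in $S^{3}$. They are hyperbolic, and their linking numbers are $0$ and $\pm2$. In each of them, one component bounds a disc which meets the other component in two points. The punctured disc is isotopic to a totally geodesic surface~\cite{adams}, and cutting along it gives a block in the ball. For the Whitehead link each arc returns to the disc where it starts. For $6^{2}_{3}$ both arcs run from $D_{-}$ to $D_{+}$. Cusp parameters lie in the invariant trace field, which is $\QQ(\sqrt{-1})$ for the first link and $\QQ(\sqrt{-7})$ for the second~\cite{MR}. So the widths $m_{1},m_{2}>0$ of these two blocks satisfy $m_{1}\in\QQ$ and $m_{2}\in\sqrt7\,\QQ$.

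Now take the block in $M_{0}$, together with $n_{1}\in\{0,1\}$ copies of the Whitehead block and $n_{2}\geq1$ copies of the block of $6^{2}_{3}$. We glue them cyclically along the discs, so that the balls fill $M_{0}$ back to $M$. Inserting a half twist if necessary, we arrange that the arcs close up to a single knot $K$, which is null--homotopic. The equators become an unknot $K'$ contained in a ball. Every homeomorphism between hyperbolic thrice--punctured spheres is isotopic to an isometry, so the metrics of the blocks fit together. The cusp annuli of a fixed small circumference close up to flat tori. Hence the metric on $M\setminus(K\cup K')$ is complete, and the width of $K$ is
$$
m_{0}+n_{1}m_{1}+n_{2}m_{2}\,.
$$

We claim that one of these numbers satisfies~\eqref{nonres}. Suppose not. Since $\mathcal{G}$ is finite, for each $n_{1}$ there are two values of $n_{2}$ which give widths in the same set $k^{-1}\ZZ$. The ratio of these widths is rational and different from $1$, so $m_{0}+n_{1}m_{1}\in m_{2}\QQ$. Taking $n_{1}=0$ and $n_{1}=1$, we get $m_{1}\in m_{2}\QQ$, which is false.

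Finally, $1/n$ surgery on the unknot $K'$ gives back $M$, and it turns $K$ into a null--homotopic knot $K_{n}$ with the same meridian. By Thurston's Dehn filling theorem~\cite{notes}, $M\setminus K_{n}$ is hyperbolic for large $n$, and the width of $K_{n}$ converges to that of $K$. If $M$ is not orientable, the theorem is applied equivariantly on the orientation cover. Since~\eqref{nonres} is an open condition, $K_{n}$ satisfies it for large $n$.
\end{proof}

\end{document}
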